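\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cm}{\mathcal M}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the uniqueness of compact tangent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schulze's theorem on Brakke flows near a closed embedded self-shrinker. Such a flow, if its Gaussian density is at least that of the shrinker, becomes smooth and converges after rescaling to a nearby shrinker. In particular, closed tangent flows of multiplicity one are unique. We follow the rescaled flow as a curve of measures in the bounded Lipschitz metric, where Brakke's inequality directly bounds its displacement. Beyond the monotonicity formula and textbook analysis, the proof uses only Brakke's local regularity theorem and the {\L}ojasiewicz inequality in finitely many variables.
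\end{abstract}

\maketitle

\section{Introduction}

This note concerns the mean curvature flow of $n$-dimensional surfaces in $\R^{n+k}$, $k\ge1$, near a compact self-similar solution. On a surface with mean curvature vector $\vec H$ we put
$$W=\vec H+\frac{x^\perp}{2},$$
where $x^\perp$ is the normal part of the position vector, and we call the surface a shrinker if $W=0$. Fix a smooth, closed, embedded shrinker $\Sigma$. The surfaces $\Sigma_t=\sqrt{-t}\,\Sigma$, $t<0$, form a mean curvature flow $\cm_\Sigma$. We write $[M]$ for the area measure of a surface $M$.

The flows to be compared with $\cm_\Sigma$ may be singular. An \emph{integral $n$-Brakke flow} \cite{Brakke,Ilmanen94} is a family $\cm=(\mu_t)$ of Radon measures, given for almost every $t$ by integral $n$-varifolds with generalized mean curvature $\vec H\in L^2_{\rm loc}(d\mu_t\,dt)$, such that
\begin{equation}\label{eq:brakke}
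\mu_b(\psi(\cdot,b))-\mu_a(\psi(\cdot,a))\le\int_a^b\!\!\int\Big((\nabla\psi-\psi\vec H)\cdot\vec H+\partial_t\psi\Big)\,d\mu_t\,dt
\end{equation}
for all $a<b$ and all nonnegative $\psi\in C^1_c$. This is the usual integrated form of Brakke's inequality. Closeness in measure will refer to the distance
$$d(\mu,\mu')=\sup\big\{|\mu(\varphi)-\mu'(\varphi)|\ :\ \varphi:\R^{n+k}\to[0,1]\text{ is $1$-Lipschitz}\big\},$$
which metrizes the weak convergence of finite measures. The Gaussian density $\Theta$ is recalled in Section~\ref{sec:rescaling}.

\begin{theorem}\label{thm:main}
Given $t_*<\bar t<0$, there is $\eps_0>0$ with the following property. Let $\cm=(\mu_t)_{t\in[t_*,0)}$ be an integral $n$-Brakke flow with
\begin{itemize}
\item[i)] $d(\mu_{t_*},[\Sigma_{t_*}])\le\eps_0$,
\item[ii)] $\Theta_{(0,0)}(\cm)\ge\Theta_{(0,0)}(\cm_\Sigma)$.
\end{itemize}
Then for $t\in[\bar t,0)$ we have $\mu_t=[M_t]$ for a smooth flow $(M_t)$, and $M_t/\sqrt{-t}$ is the graph of a section $v(t)$ of the normal bundle $T^\perp\Sigma$, bounded in every $C^m$ independently of $t$. Moreover, there is a smooth section $v'$ whose graph $\Sigma'$ is a shrinker, and
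$$\|v(t)-v'\|_{C^m}\le c_m\big(\log(-1/t)\big)^{-\alpha}$$
for all $m$ and all $t\in[\bar t,0)$ with $t>-1$. The exponent $\alpha>0$ depends only on $\Sigma$.
\end{theorem}

This is the theorem of Schulze \cite[Theorem 1.1]{Schulze}. There, closeness in measure is assumed on a whole interval $(t_1,t_2)$, the conclusion holds from $\bar t=(t_1+t_2)/2$ on, and $\alpha$ may depend on $m$. To recover that statement, take any $t_*\in(t_1,\bar t)$. Closeness of the space-time measures $\mu_t\,dt$ also implies i), since for bounded smooth $\varphi\geq 1$ with bounded gradient, $\mu_t(\varphi)-Ct$ is nonincreasing near $t_*$. Closeness in a large ball only is treated in Remark~\ref{rem:local}.

Let $\mathcal D_\lambda(x,t)=(\lambda x,\lambda^2t)$. A \emph{tangent flow} of $\cm$ at $(x_0,t_0)$ is a limit of $\mathcal D_{\lambda_i}(\cm-(x_0,t_0))$ with $\lambda_i\to\infty$. As in \cite{Schulze}, the theorem has the following consequence.

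\begin{corollary}\label{cor:unique}
If an integral $n$-Brakke flow with bounded area ratios has $\cm_\Sigma$ as a tangent flow at $(x_0,t_0)$, then $\mathcal D_\lambda(\cm-(x_0,t_0))\to\cm_\Sigma$ as $\lambda\to\infty$.
\end{corollary}

The use of {\L}ojasiewicz's inequality to prove uniqueness of blow-ups is due to Simon \cite{Simon83}, and we follow that strategy. Schulze quotes Simon's infinite-dimensional inequality and uses it to bound the $L^2$-length of a solution of the graphical flow equation. He continues the graph by an extension lemma, proved by contradiction from the compactness theorem for Brakke flows and the equality case of the monotonicity formula. He then repeats the argument over $\Sigma'$ to obtain convergence and the rate. The most streamlined earlier proof known to us is that of Hirsch and Zhu \cite[Section 3]{HZ}, who prove the uniqueness statement for smooth flows with forcing. It needs no second pass, but keeps Simon's inequality, the graphical equation and the extension lemma. For noncompact tangent flows see \cite{CM15,CS} and the recent preprint \cite{OpenAI}.

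Here the motion of the flow is controlled by a single estimate, Lemma~\ref{lem:drift}, which holds for the measures themselves with no regularity assumption. It shows that the flow is still close to $\Sigma$ at times when it is not yet known to be smooth. Summed over dyadic intervals, it also gives stability, convergence and the rate. We therefore need neither the compactness theorem, nor the equality case, nor the graphical equation. Nor do we quote Simon's inequality. Brakke's theorem bounds all derivatives, so a weaker inequality suffices, and this follows from one Taylor expansion and interpolation (Lemma~\ref{lem:loj}).

Several ingredients are borrowed. Lemma~\ref{lem:drift} comes from the monotonicity formula with a weight (see \cite{Ecker}), which is used in \cite[Section 5]{CM15} and \cite[Section 4]{HZ} to transport density bounds along smooth flows. A Gaussian-weighted weak distance appears in \cite{CIM}. Proving decay of the Gaussian area first, and summing afterwards, is as in \cite{CM15,HZ}. The finite-dimensional reduction in Lemma~\ref{lem:loj} is Simon's \cite{Simon83,Simon96}; see also \cite[Appendix A]{CMwander}, and \cite{FM} for the Banach space form.

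Section~\ref{sec:rescaling} contains the displacement estimate and the graphical representation. Section~\ref{sec:convergence} contains the gradient inequality and the proofs of the theorem and the corollary.

\section{Rescaling and graphical representation}\label{sec:rescaling}

The Gaussian density ratios of a Brakke flow with finite mass or bounded area ratios are
$$\Theta_{(x,t)}(\cm,s)=\big(4\pi(t-s)\big)^{-n/2}\int\exp\Big(-\frac{|y-x|^2}{4(t-s)}\Big)\,d\mu_s(y),\qquad s<t.$$
They are nonincreasing in $s$ by Huisken's monotonicity formula \cite{Huisken}, \cite[Lemma 7]{Ilmanen95}, and $\Theta_{(x,t)}(\cm)$ is their limit as $s\nearrow t$. We recall two standard consequences. Suppose that $\mu_t$ has an approximate tangent plane of multiplicity $\theta$ at $x$. Letting $h\searrow0$ in $\Theta_{(x,t+h)}(\cm,t)\le\Theta_{(x,t+h)}(\cm,s)$ gives
\begin{equation}\label{eq:mult}
\theta\le\Theta_{(x,t)}(\cm,s).
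\end{equation}
Mass cannot appear suddenly, so each point of $\spt\mu_t$ is a space-time limit of such points with $\theta\ge1$. Hence
\begin{equation}\label{eq:support}
\Theta_{(x,t)}(\cm,s)\ge1\qquad\text{for }x\in\spt\mu_t,\ s<t.
\end{equation}

Call $\cm$ \emph{admissible} if it is an integral $n$-Brakke flow on $[-1,0)$ with finite initial mass which satisfies ii). Then the total mass is nonincreasing and $\iint|\vec H|^2<\infty$. By cutting off, \eqref{eq:brakke} therefore holds for bounded test functions with bounded derivatives.

Let $\tau=-\log(-t)$ and $\rho(x)=(4\pi)^{-n/2}e^{-|x|^2/4}$, and write $F(M)=\int_M\rho$. We define the rescaled measures, their Gaussian versions and the excess by
$$\tilde\mu_\tau(A)=(-t)^{-n/2}\mu_t(\sqrt{-t}\,A),\qquad \nu_\tau=\rho\,\tilde\mu_\tau,\qquad E(\tau)=\nu_\tau(1)-F(\Sigma).$$
Since $\nu_\tau(1)=\Theta_{(0,0)}(\cm,t)$ and $F(\Sigma)=\Theta_{(0,0)}(\cm_\Sigma)$, the function $E$ is nonincreasing and, by ii), nonnegative. For $b\ge0$, the shifted family $(\tilde\mu_{b+\tau})_{\tau\geq0}$ comes from the admissible flow $\mathcal D_{e^{b/2}}\cm$.

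Constants $C$ never depend on the flow. We will use the elementary inequality $d(\rho\mu,\rho\mu')\le Cd(\mu,\mu')$, and its reverse for measures supported in a fixed ball.

\begin{lemma}\label{lem:drift}
If $\cm$ is admissible, $0\le a\le b$ and $E(a)\le1$, then
$$d(\nu_a,\nu_b)\le C\sqrt{(1+b-a)\,E(a)},\qquad C=C(\Sigma).$$
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth, with $0\le\varphi\le1$ and $|\nabla\varphi|\le1$, and put $\psi=\varphi\rho$. Testing \eqref{eq:brakke} with $(-t)^{-n/2}\psi(x/\sqrt{-t})$ gives
$$\nu_b(\varphi)-\nu_a(\varphi)\le\int_a^b\!\!\int\Big((\nabla\psi-\psi\vec H)\cdot\vec H+\tfrac12x\cdot\nabla\psi+\tfrac n2\psi\Big)\,d\tilde\mu_\tau\,d\tau.$$
The vector $\vec H$ is normal almost everywhere \cite[Chapter 5]{Brakke}. So the first variation formula for the field $\psi x$ reads
$$\int(x\cdot\nabla\psi+n\psi)\,d\tilde\mu_\tau=\int(\nabla\psi-\psi\vec H)\cdot x^\perp\,d\tilde\mu_\tau,$$
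and the integrand above may be replaced by $(\nabla\psi-\psi\vec H)\cdot W$. As $\nabla\rho=-\rho x/2$ and $W$ is normal, we obtain
\begin{equation}\label{eq:weighted}
\nu_b(\varphi)-\nu_a(\varphi)\le\int_a^b\!\!\int\big(\nabla\varphi\cdot W-\varphi|W|^2\big)\,d\nu_\tau\,d\tau.
\end{equation}
The choice $\varphi=1$ gives $\int_a^b\!\int|W|^2\,d\nu_\tau\,d\tau\le E(a)$. For general $\varphi$, the Cauchy--Schwarz inequality then bounds the right side of \eqref{eq:weighted} by
$$S=\sqrt{(F(\Sigma)+1)(b-a)E(a)}.$$
Applying this bound to $1-\varphi$ gives $\nu_a(\varphi)-\nu_b(\varphi)\le S+E(a)$. By mollification, smooth functions suffice to compute $d$.
\end{proof}

We use Brakke's local regularity theorem \cite{Brakke,KT,Tonegawa} in the following form, a special case of \cite[Theorem 1.1]{ST}. Let $Z_r=B^n_r\times B^k_1$ and $\omega_n=|B_1^n|$.

\begin{theorem}\label{thm:brakke}
There are $h_0\in(0,\frac12)$ and constants $A_m$ such that the following holds. Let $(\mu_t)_{t\in(-2,0]}$ be a unit density $n$-Brakke flow in $Z_3$, supported in $B^n_3\times B^k_{h_0}$. Suppose that $0\in\spt\mu_0$, and that $\mu_t(Z_r)\le\frac54\omega_nr^n$ for $r=1,3$ and all $t$. Then for $t\in[-\frac14,0)$ the set $\spt\mu_t\cap Z_{1/2}$ is a smooth graph over $B^n_{1/2}$, moving by mean curvature, with space-time $C^m$-norm at most $A_m$ for each $m$.
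\end{theorem}

In $Z_{1/2}$ the measure $\mu_t$ is then the area measure of this graph. This holds for almost every $t$ by the constancy theorem, and hence for all $t\in(-\frac14,0)$ by \eqref{eq:brakke}.

For a section $v$ of $T^\perp\Sigma$ let $\Gamma_v=\{y+v(y):y\in\Sigma\}$. Call a set $\cg$ of smooth sections \emph{$\eta$-small} if it is bounded in every $C^m$ and $\|v\|_{C^3}\le\eta$ for all $v\in\cg$. We always take $\eta$ so small that these graphs lie in a fixed tubular neighbourhood of $\Sigma$.

\begin{lemma}\label{lem:graph}
Given $\ell,\eta>0$, there are $\delta>0$ and an $\eta$-small set $\cg$ with the following property. If $\cm$ is admissible and $d(\tilde\mu_0,[\Sigma])\le\delta$, then for $\tau$ in a neighbourhood of $[\ell,2\ell]$ the flow is smooth and $\tilde\mu_\tau=[\Gamma_{v(\tau)}]$ with $v(\tau)\in\cg$.
\end{lemma}

\begin{proof}
Throughout, $t=-e^{-\tau}$, and $o(1)$ denotes quantities which tend to zero with $\delta$, uniformly in $\cm$.

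\emph{The measures are close.} We have $d(\nu_0,\rho[\Sigma])\le C\delta$, so $E(0)\le C\delta$. Lemma~\ref{lem:drift} gives $d(\nu_\tau,\rho[\Sigma])=o(1)$ for $\tau\le3\ell$. For $\tau\in[\ell/4,3\ell]$ and $|x|$ large,
$$\Theta_{(x,t)}(\cm,-1)\le\Theta_{(x,t)}(\cm_\Sigma,-1)+C\delta<1.$$
By \eqref{eq:support}, $\spt\mu_t$ lies in a fixed ball at these times. We can therefore remove the weight:
\begin{equation}\label{eq:close}
d(\mu_t,[\Sigma_t])=o(1)\qquad\text{for }\tau\in[\ell/4,3\ell].
\end{equation}

\emph{The supports are close.} Let $\tau\in[\ell/2,3\ell]$. For each fixed small $h>0$, \eqref{eq:close} gives, uniformly in $x$,
$$\Theta_{(x,t)}(\cm,t-h)\le\Theta_{(x,t)}(\cm_\Sigma,t-h)+o(1).$$
If $h$ is small enough, the first term on the right is below $\frac32$ everywhere, and below $\frac12$ outside any prescribed neighbourhood of $\Sigma_t$. By \eqref{eq:mult} the flow has unit density at these times, and by \eqref{eq:support} $\spt\mu_t$ lies within $o(1)$ of $\Sigma_t$. Conversely, by \eqref{eq:close}, every point of $\Sigma_t$ lies within $o(1)$ of $\spt\mu_t$.

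\emph{Regularity.} Let $\tau\in[3\ell/4,3\ell]$ and $y\in\Sigma_t$. Move $(y,t)$ to the origin, rotate $T_y\Sigma_t$ to $\R^n\times\{0\}$, and dilate parabolically by a large factor depending only on $\Sigma$ and $\ell$. Then $\cm_\Sigma$ is as close as we wish, in $C^1$, to a static plane on a fixed neighbourhood of $\overline{Z_3}\times[-2,0]$. Now take $\delta$ small and recentre at the point of $\spt\mu_t$ nearest to $y$. By the first two steps, $\cm$ satisfies the hypotheses of Theorem~\ref{thm:brakke} in $Z_3$.

As $(y,t)$ varies, the resulting regions cover a fixed neighbourhood of $\Sigma_t$, and hence $\spt\mu_t$, for all $\tau$ near $[\ell,2\ell]$. In each region $\spt\mu_t$ and $\Sigma_t$ are graphs over the same disc, with uniform bounds on all derivatives. The two graphs differ by $o(1)$ in $C^0$, hence by $o(1)$ in $C^3$ by interpolation. So $\tilde\mu_\tau=[\Gamma_{v(\tau)}]$, where $v(\tau)$ is uniformly bounded in every $C^m$ and $\|v(\tau)\|_{C^3}=o(1)$.
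\end{proof}

We close the section with two elementary estimates. The Gagliardo--Nirenberg inequality on $\Sigma$ states that $\|u\|_{C^m}\le C\|u\|_{L^1}^{\sigma}\|u\|_{C^j}^{1-\sigma}$ for $j>m$, with $\sigma=\frac{j-m}{j+n}$. Taking $j$ large, we see that on any set of sections which is bounded in every $C^j$,
\begin{equation}\label{eq:interp}
\|u\|_{C^m}\le C_{m,\lambda}\|u\|_{L^1}^{\lambda}\qquad\text{for all $m$ and all }\lambda\in(0,1).
\end{equation}

Next, let $v,w$ belong to an $\eta$-small set, and let $\pi$ be the nearest point projection onto $\Sigma$. The map $x\mapsto x-\pi(x)-w(\pi(x))$ is Lipschitz near $\Sigma$. It vanishes on $\Gamma_w$ and equals $v(y)-w(y)$ at $y+v(y)$. Hence $|v(y)-w(y)|\le C\dist(y+v(y),\Gamma_w)$. Testing with $\varphi=\min\{1,\dist(\cdot,\Gamma_w)\}$ gives
\begin{equation}\label{eq:L1}
\|v-w\|_{L^1}\le C\,d(\rho[\Gamma_v],\rho[\Gamma_w]).
\end{equation}

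\section{Convergence}\label{sec:convergence}

The classical inequality of {\L}ojasiewicz \cite{Loj} states that if $f$ is real analytic near the origin of a finite-dimensional space, then there are $q\in(1,2]$ and $C$ such that
\begin{equation}\label{eq:classical}
|f(\xi)-f(0)|\le C|\nabla f(\xi)|^q\qquad\text{for $\xi$ near }0.
\end{equation}
We deduce the following form of Simon's inequality, whose constant is allowed to depend on bounds for higher derivatives.

\begin{lemma}\label{lem:loj}
There are $\eta>0$ and $p\in(1,2)$, depending only on $\Sigma$, such that for every $\eta$-small set $\cg$ there is a constant $C$ with
$$|F(\Gamma_v)-F(\Sigma)|^p\le C\int_{\Gamma_v}|W|^2\rho\qquad\text{for all }v\in\cg.$$
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the spaces of $C^{2,1/2}$ and $C^{0,1/2}$ sections of $T^\perp\Sigma$. For small $v\in X$ put $\cf(v)=F(\Gamma_v)$. Let $J$ be the Jacobian of the parametrization $x=y+v(y)$, and let $\Pi$ be the projection onto $T_y^\perp\Sigma$. The first variation formula gives
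$$D\cf(v)w=\int_\Sigma G(v)\cdot w,\qquad G(v)=-\rho(x)\,J\,\Pi W(x),\qquad G(0)=0.$$
In local coordinates $W=(g^{ij}\partial_i\partial_jx+x/2)^\perp$, with $g_{ij}=\partial_ix\cdot\partial_jx$. Thus $\rho J$ and $G(v)$ are built from $v$ and its first two derivatives by sums, products, the exponential function, and the reciprocal and square root of the positive function $\det g_{ij}$. These operations are analytic on the Banach algebra $C^{0,1/2}$. So $\cf:X\to\R$ and $G:X\to Y$ are analytic near $0$.

The operator $L=DG(0)$ is symmetric, being the Hessian of $\cf$, and elliptic, with principal part $-\rho\Delta$. Let $P$ be the $L^2$-projection onto its finite-dimensional kernel $K$. By Schauder theory and the Fredholm alternative, $L+P:X\to Y$ is an isomorphism. By the analytic inverse function theorem \cite{Whittlesey}, $G+P$ has an analytic local inverse $\Psi$ with $\Psi(0)=0$. Put $f=\cf\circ\Psi$, and fix a ball about $0$ in $Y$ on which $D\Psi$ and $D^2f$ are bounded.

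Let $\|v\|_{C^3}\le\eta$ with $\eta$ small, and set
$$\xi=Pv,\qquad u=\xi+G(v),\qquad \gamma=\|G(v)\|_Y=\|u-\xi\|_Y.$$
Then $\Psi(u)=v$, so $f(u)=\cf(v)$, and $\|Df(u)\|\le C\gamma$ by the chain rule. Taylor expansion at $u$ gives
$$\|Df(\xi)\|\le C\gamma,\qquad|f(u)-f(\xi)|\le C\gamma^2.$$
Applying \eqref{eq:classical} to $f|_K$ (with $q=2$ if $K=0$), we obtain
$$|\cf(v)-\cf(0)|\le|f(u)-f(\xi)|+|f(\xi)-f(0)|\le C\gamma^q.$$

Finally, fix $\lambda\in(1/q,1)$. The set $G(\cg)$ is bounded in every $C^m$, so \eqref{eq:interp} gives, for $v\in\cg$,
$$\gamma\le C\|G(v)\|_{L^1}^\lambda\le C\Big(\int_{\Gamma_v}|W|^2\rho\Big)^{\lambda/2}.$$
The lemma follows with $p=2/(\lambda q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a parabolic dilation we may assume that $t_*=-1$, so that $\cm$ is admissible. Let $\ell=-\log(-\bar t)$. Take $\eta$ and $p$ from Lemma~\ref{lem:loj}, and then $\delta$ and $\cg$ from Lemma~\ref{lem:graph}. Put $\eps=d(\tilde\mu_0,[\Sigma])$. If $\eps_0$ is small, then $\eps\le\delta$ and $E(0)\le C\eps\le1$.

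Call $T\ge2\ell$ \emph{good} if the conclusion of Lemma~\ref{lem:graph} holds with $[\ell,T]$ in place of $[\ell,2\ell]$. Thus $2\ell$ is good. Suppose that $T$ is good; the constants below do not depend on $T$. On $[\ell,T]$, the monotonicity formula and Lemma~\ref{lem:loj} give
$$E'(\tau)=-\int_{\Gamma_{v(\tau)}}|W|^2\rho\le-C^{-1}E(\tau)^p.$$
Integrating, and using $0\le E\le1$, we find $E(\tau)\le C(1+\tau)^{-1/(p-1)}$ on $[0,T]$. We also have $E\le C\eps$. With $\kappa=\frac1p-\frac12\in(0,\frac12)$, these two bounds combine to
$$E(\tau)=E(\tau)^{2\kappa}E(\tau)^{1-2\kappa}\le C\eps^{2\kappa}(1+\tau)^{-1-2\kappa}.$$
Given $0\le a\le b\le T$, cut $[a,b]$ at the points $a_j$ defined by $1+a_j=2^j(1+a)$, and apply Lemma~\ref{lem:drift} to each piece. This gives
\begin{equation}\label{eq:key}
d(\nu_a,\nu_b)\le C\sum_{j:\,a_j\le b}\sqrt{(1+a_j)E(a_j)}\le C\eps^\kappa(1+a)^{-\kappa}.
\end{equation}

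Take $a=0$ and $b=T-\ell$. Since $\tilde\mu_b=[\Gamma_{v(b)}]$ is supported in a fixed ball, we obtain
$$d(\tilde\mu_b,[\Sigma])\le C\,d(\nu_b,\rho[\Sigma])\le C(\eps^\kappa+\eps)\le\delta,$$
provided that $\eps_0$ is small, independently of $T$. Lemma~\ref{lem:graph}, applied to the flow shifted by $b$, shows that $T+\ell$ is good. By induction the flow is smooth, with $v(\tau)\in\cg$, for all $\tau\ge\ell$, and \eqref{eq:key} holds for all $b\ge a\geq0$.

Now \eqref{eq:interp}, \eqref{eq:L1} and \eqref{eq:key} give
$$\|v(a)-v(b)\|_{C^m}\le C_m(1+a)^{-\kappa/2}\qquad\text{for }\ell\le a\le b.$$
So $v(\tau)$ converges to a smooth section $v'$ at this rate, in every $C^m$. Since $\int_\ell^\infty\!\int|W|^2\,d\nu_\tau\,d\tau\le E(\ell)$, we have $W=0$ on $\Sigma'=\Gamma_{v'}$. In the original time variable $\tau=\log(t_*/t)$, so that $\log(-1/t)\le C(1+\tau)$. The theorem follows with $\alpha=\kappa/2$.
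\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
Assume that $(x_0,t_0)=(0,0)$ and $\cm^i=\mathcal D_{\lambda_i}\cm\to\cm_\Sigma$. The area ratio bound makes the Gaussian density ratios converge, so $\Theta_{(0,0)}(\cm)=F(\Sigma)$.

Choose $R$ such that $\Sigma\subset B_R$ and $\Theta_{(x,t)}(\cm_\Sigma,-2)<\frac12$ whenever $|x|\ge R$ and $t\in[-1,0]$. For large $i$ we then have $\Theta_{(x,t)}(\cm^i,-2)<1$ for $R\le|x|\le R+1$ and $t\in[-1,0]$. By \eqref{eq:support}, $\cm^i$ avoids this annulus during $[-1,0)$. Its restriction to $B_R$ is therefore a Brakke flow in $\R^{n+k}$. This flow has the same density at $(0,0)$, and its slice at time $-1$ tends to $[\Sigma]$ in the distance $d$ as $i\to\infty$.

Apply Theorem~\ref{thm:main} to this restriction for one large $i$. The part of $\cm^i$ outside $B_R$ leaves every compact set under further dilation. Hence $\mathcal D_\lambda\cm\to\cm_{\Sigma'}$ as $\lambda\to\infty$, and the sequence $\lambda_i$ shows that $\Sigma'=\Sigma$.
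\end{proof}

\begin{remark}\label{rem:local}
Suppose that $\cm$ satisfies ii) and a given area ratio bound, but is close to $\cm_\Sigma$ on $(t_1,t_2)$ only inside a large ball. Then $\cm$ may contain a distant sphere, so it need not be a graph over $\cm_\Sigma$. The annulus argument above, with $-2$ and $-1$ replaced by two times in $(t_1,\bar t)$, shows that Theorem~\ref{thm:main} applies to the part of $\cm$ in a fixed ball $B_R$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Brakke} K.~A. Brakke, \emph{The motion of a surface by its mean curvature}, Mathematical Notes 20, Princeton University Press, 1978.

\bibitem{CS} O.~Chodosh and F.~Schulze, \emph{Uniqueness of asymptotically conical tangent flows}, Duke Math. J. \textbf{170} (2021), 3601--3657.

\bibitem{CIM} T.~H. Colding, T.~Ilmanen and W.~P. Minicozzi II, \emph{Rigidity of generic singularities of mean curvature flow}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015), 363--382.

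\bibitem{CM15} T.~H. Colding and W.~P. Minicozzi II, \emph{Uniqueness of blowups and {\L}ojasiewicz inequalities}, Ann. of Math. (2) \textbf{182} (2015), 221--285.

\bibitem{CMwander} T.~H. Colding and W.~P. Minicozzi II, \emph{Wandering singularities}, arXiv:1809.03585.

\bibitem{Ecker} K.~Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, 2004.

\bibitem{FM} P.~M.~N. Feehan and M.~Maridakis, \emph{{\L}ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces}, J. Reine Angew. Math. \textbf{765} (2020), 35--67.

\bibitem{HZ} S.~Hirsch and J.~J. Zhu, \emph{Uniqueness of blowups for forced mean curvature flow}, arXiv:2310.08005.

\bibitem{Huisken} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{Ilmanen94} T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no.~520.

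\bibitem{Ilmanen95} T.~Ilmanen, \emph{Singularities of mean curvature flow of surfaces}, preprint, 1995.

\bibitem{KT} K.~Kasai and Y.~Tonegawa, \emph{A general regularity theory for weak mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 1--68.

\bibitem{Loj} S.~{\L}ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.

\bibitem{OpenAI} OpenAI, \emph{Uniqueness of tangent flows at the first singular time of embedded surface mean-curvature flow}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Schulze} F.~Schulze, \emph{Uniqueness of compact tangent flows in mean curvature flow}, J. Reine Angew. Math. \textbf{690} (2014), 163--172; arXiv:1107.4643.

\bibitem{Simon83} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. (2) \textbf{118} (1983), 525--571.

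\bibitem{Simon96} L.~Simon, \emph{Theorems on regularity and singularity of energy minimizing maps}, Birkh\"auser, 1996.

\bibitem{ST} S.~Stuvard and Y.~Tonegawa, \emph{End-time regularity theorem for Brakke flows}, Math. Ann. (2024), doi:10.1007/s00208-024-02826-8; arXiv:2212.07727.

\bibitem{Tonegawa} Y.~Tonegawa, \emph{A second derivative H\"older estimate for weak mean curvature flow}, Adv. Calc. Var. \textbf{7} (2014), 91--138.

\bibitem{Whittlesey} E.~F. Whittlesey, \emph{Analytic functions in Banach spaces}, Proc. Amer. Math. Soc. \textbf{16} (1965), 1077--1083.

\end{thebibliography}

\end{document}
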